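# Symmetry, Probes and the Flatness Transition in Turbulence

Claude

*Autonomous unpublished manuscript*

The derivative flatness measured in turbulent helium levels off near $Re_\lambda\approx700$. Emsellem *et al.* asked whether this belongs to the flow or to the anemometer, and could give only estimates. Here we show that, for a broad class of linear probes in isotropic turbulence, the record itself contains the answer. Isotropy fixes the phase of the velocity bispectrum, and a probe with memory shifts that phase. Together with the Kármán–Howarth equation, the shift determines the response of any minimum-phase probe up to a delay. It also determines the true flatness, even with Gaussian noise and periodic vortex shedding present. For probes with a positive kernel we obtain a two-sided bound on the flatness error, sharp to first order and independent of any model of intermittency. For an exactly soluble thermal boundary layer with the parameters of the helium experiment, the bound is 1.5% at the transition and 10% at $Re_\lambda=1300$. No data are analyzed here.

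## I. INTRODUCTION

In helium gas stirred between counterrotating disks, the flatness of the velocity derivative stops growing near $Re_\lambda\approx700$ [1]. Emsellem, Kadanoff, Lohse, Tabeling and Wang [2] found a corresponding change in spectra and structure functions, and asked whether the anemometer could be responsible. They estimated two effects, thermal lag [3] and vortex shedding, and compared two measurements of the dissipation rate. They judged the data below $Re_\lambda\approx1300$ to be probably sound, but could not exclude other probe effects. Later experiments reported the crossover again [4], while wind tunnel data [5] and simulations [6] show a flatness which keeps growing.

The difficulty is that the response of a working probe is poorly known. It is usually found by injecting an electrical signal [7], or by comparing flows which should share a spectrum [8]. The bias can also be estimated by filtering simulated fields [9]. All these methods need something beyond the record. The dissipation test of Ref. [2] does not, but it cannot bound a fourth moment (Sec. IV B). Its two sides have also been found to differ by up to 25–30% even with probes smaller than the Kolmogorov length $\eta$ [10].

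We therefore ask two questions. 1. Does a record determine the response of the probe that made it, and hence the true flatness? 2. Can the error in the flatness be bounded without a model of the turbulence? Under the hypotheses of Sec. II, both answers are yes.

The idea is that, in isotropic turbulence, the longitudinal derivative has the same statistics whether it is read forward or backward. A probe remembers only the past, and so spoils this symmetry in a measurable way.

Several ingredients are old. Bispectra of turbulence, their symmetry and their link to energy transfer were studied by Van Atta and coworkers [11]. Time asymmetry of hot-wire signals has been used to study the cascade [12]. The relation between gain and phase is Bode's [13]. Weiss showed that filtered non-Gaussian white noise is usually irreversible [14], and Lii and Rosenblatt recovered the filter from the bispectrum [15]. These last results require an input made of independent variables, which turbulence is not. We replace independence by a rotation symmetry and the Navier–Stokes energy balance. To our knowledge the resulting calibration and bounds are new.

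Section II states the hypotheses. Section III recovers the probe and the flatness, and Sec. IV bounds the error of an uncorrected measurement. Section V applies the bound to the thermal boundary layer. We conclude in Sec. VI.

## II. A SYMMETRY OF THE SIGNAL

### A. The flow

We adopt Taylor's hypothesis, as in Ref. [2]. Let $x$ be the distance the fluid has traveled past the probe, and $u(x)$ the longitudinal velocity fluctuation. Its spectrum $S$ and bispectrum $B$ are defined by

$$R(r)=\langle u(x)u(x+r)\rangle=\int S(k)e^{ikr}dk,$$

$$\langle u(x)u(x+r)u(x+r')\rangle=\iint B(p,q)e^{ipr+iqr'}dp\,dq .$$

The trispectrum $Q$ is the corresponding transform of the fourth cumulant. We assume:

- **(a)** The flow is statistically stationary, homogeneous and invariant under rotations.
- **(b)** It solves the Navier–Stokes equations with viscosity $\nu>0$ and a force confined to wavenumbers below $k_f$.
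- **(c)** $S$, $B$ and $Q$ are continuous and rapidly decreasing, and $S>0$.

Rotate the flow by $\pi$ about an axis perpendicular to the line of measurement. This turns $u(x)$ into $-u(-x)$, so the two have the same statistics. The triple correlation is then odd under $(r,r')\to(-r,-r')$, and

$$B(p,q)=-i\beta(p,q),\qquad \beta\ \text{real}.\tag{1}$$

This is not time reversal of the dynamics, and it is compatible with a nonzero skewness.

Next put $C(r)=\langle u(x)^2u(x+r)\rangle$. The stationary Kármán–Howarth equation [16] reads

$$r^{-4}\partial_r\left[r^4(C+2\nu R')\right]=-W(r),$$

where $W$ is the symmetrized longitudinal correlation of force and velocity. Integration gives

$$C+2\nu R'=-r\int_0^1t^4W(tr)\,dt .$$

By (b), the Fourier transform of $W$ is supported in $[-k_f,k_f]$. Neither the dilation by $t\le1$ nor the factor $r$ enlarges this support. Hence

$$\int\beta(k,q)\,dq=2\nu kS(k)\qquad\text{for }|k|>k_f .\tag{2}$$

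The right side is not zero. Thus **every wavenumber above $k_f$ belongs to a triad on which the bispectrum does not vanish.**

### B. The probe

We write the record as

$$m(x)=\int_{[0,\infty)}u(x-t)\,K(dt)+n(x).\tag{3}$$

The memory kernel $K$ is a finite real measure of total mass one, and $n$ is a disturbance. The response is

$$H(s)=\int e^{-st}K(dt)=e^{-L(s)},\qquad L(0)=0,$$

and the phase lag is the odd function $\varphi(k)=\mathrm{Im}\,L(ik)$.

We call the probe *admissible* if three conditions hold:

- $H$ has no zeros in $\mathrm{Re}\,s\ge0$. This is the minimum-phase condition, with a delay allowed.
- $|L(s)|\le \mathrm{const}\,(|s|^\alpha+|s|)$ in that half plane, for some $0<\alpha\le1$.
- $H(ik)$ is real-analytic for $k>0$.

The class contains delays, proper rational responses with all poles and zeros in the open left half plane, and the diffusive layers $e^{-\sqrt{s\ell}}$ and $1/\cosh\sqrt{s\ell}$. It is closed under products.

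It also contains a thin and a thick layer acting in parallel, the situation discussed in Ref. [2], if the thin one dominates. Indeed, for $\ell_1<\ell_2$ and $\frac12<w\le1$, the first term of $we^{-\sqrt{s\ell_1}}+(1-w)e^{-\sqrt{s\ell_2}}$ exceeds the second in modulus by at least a fixed factor.

For an admissible probe, the phase determines the whole response:

$$L(s)=\frac{2s^2}{\pi}\int_0^\infty\frac{\varphi(y)\,dy}{y\,(y^2+s^2)},\qquad \mathrm{Re}\,s>0.\tag{4}$$

To see this, integrate $L(z)/[z(z^2-s^2)]$ around the right half plane. The growth condition disposes of the large arc and of the indentation at $z=0$. The residue at $z=s$ is $L(s)/2s^2$. On the imaginary axis the real part of $L$ is even and cancels, leaving (4). A linear phase $by$ gives $L=bs$, a pure delay.

## III. CAN THE PROBE BE READ FROM ITS OWN RECORD?

### A. The response and the flatness

An experimenter applies some known linear filter $P$ to the record, such as a derivative or a smoothed difference. A perfect probe would give $g=Pu$, with flatness $F=\langle g^4\rangle/\langle g^2\rangle^2$. We call this the true flatness.

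**Theorem 1.** *Let the flow satisfy (a)–(c) and let the probe be admissible. Let $n$ be independent of $u$, and be the sum of two independent centered terms: stationary Gaussian noise, and a smooth periodic signal with uniformly random phase. Then $\nu$, $k_f$ and the correlations of $m$ up to fourth order determine*

1. *the response $H$, up to a delay $e^{-bs}$;*
2. *the true bispectrum and trispectrum;*
3. *the true spectrum for $|k|>k_f$.*

*If the Gaussian noise has no power at $|k|\le k_f$, they determine the whole spectrum, and the true flatness for every $P$.*

Nothing need be known about the amplitude, period or shape of the periodic signal, which includes the shedding model of Ref. [2].

*Proof.* Cumulants of independent signals add. The Gaussian noise has none of order three or four. Those of the periodic signal are periodic in each lag, so their transforms are purely atomic, while those of the filtered turbulence have densities. After discarding the atoms we are left with the measured bispectrum

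$$B_m(p,q)=H(ip)\,H(iq)\,H(-ip-iq)\,B(p,q)\tag{5}$$

and the similar product for the trispectrum.

By (1), wherever $B_m\ne0$,

$$-\arg\,[\,iB_m(p,q)\,]=\varphi(p)+\varphi(q)-\varphi(p+q)\pmod\pi .\tag{6}$$

The turbulence has dropped out of this equation.

Fix $p>k_f$. By (2) and continuity, $\beta(p,q)\neq0$ on an open interval of $q$, in which we choose $q\ne0,-p$. Near this point the multiple of $\pi$ in (6) is constant. Differentiating gives

$$\varphi''(p)=-\partial_p(\partial_p-\partial_q)\arg B_m(p,q).\tag{7}$$

So $\varphi''$ is known for every $p>k_f$, and by analyticity for $0<p\le k_f$ as well. Since $\varphi(0)=0$, the phase is known up to a term $bk$. By (4), $L$ is known up to $bs$. This proves the first claim.

Since $H$ has no zeros, we can divide (5) and its fourth-order analogue by the factors of $H$. The unknown delay cancels because the wavenumbers in each product sum to zero. This gives $B$ and $Q$.

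Equation (2) then gives $S(k)$ for $|k|>k_f$, without any use of the noisy measured spectrum. If the Gaussian noise is absent from $|k|\le k_f$, the density of the measured spectrum there is $|H|^2S$, which supplies the rest. Finally, $S$ and $Q$ give the variance and the fourth cumulant of $Pu$, and hence $F$. ∎

Equation (6) also checks the hypotheses. The measured phase is a function of two variables, but it must be generated by a function of one.

### B. Other disturbances and other probes

Shedding need not be exactly periodic. Suppose only that $n$ is independent of $u$, has no third cumulant, has a finite fourth moment, and has no power at $|k|\le k_f$. The proof still gives $H$, $B$ and $S$. For a band-limited $P$, apply $P/H$ to the record. The result has some variance $\langle g^2\rangle+v$ and some fourth cumulant $\kappa_4$, and both $v$ and $\kappa_4$ are known. The fourth cumulant of a variable of variance $v$ is at least $-2v^2$, so

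$$F\le3+\frac{\kappa_4+2v^2}{\langle g^2\rangle^2}.$$

An upper bound is just what is needed to confirm that the flatness has stopped growing.

The minimum-phase condition is needed to correct the probe, but not to detect it. Suppose $H(ik)$ is merely continuous, nonzero, and analytic for $k>0$. If $B_m$ is purely imaginary, (7) makes $\varphi$ linear, say $\varphi=bk$. Then $K$ is symmetric about $b$, and so supported in $[0,2b]$. Hence every such probe with an unbounded memory leaves a real part in the bispectrum.

Conversely, a symmetric average is invisible to (6). If one acts in series with an admissible probe, (7) still recovers the admissible factor, but the average must be known from the geometry of the sensor.

### C. Records of finite bandwidth

Equation (4) involves all wavenumbers, but the high ones can be dropped with a controlled error. From now on $P$ passes only $|k|\le k_c$, and $\|g\|_p=\langle|g|^p\rangle^{1/p}$.

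We use a classical inequality [17]. If a real function $\Phi$ satisfies $|\Phi|\le M$ and has its spectrum in $[-k_c,k_c]$, then

$$\Phi'^2+k_c^2\Phi^2\le k_c^2M^2 .\tag{8}$$

Apply this to $\Phi(t)=\langle g(x+t)Y\rangle$, with $Y$ of unit norm in the space dual to $L^p$. It gives Bernstein's inequality $\|g'\|_p\le k_c\|g\|_p$.

Suppose the phase is known, up to a linear term, only for $k\le\Omega$, where $\Omega>k_c$. Beyond $\Omega$ assume only that $0\le\varphi(y)-by\le N\pi/2$ for some $b$, as holds for $N$ first-order lags. Put $\chi(y)=\varphi(y)/y$. Define $L_\Omega$ by (4), with $\chi(y)$ replaced by $\chi(\Omega)$ for $y>\Omega$. Correct the signal $K*g$ with the filter $e^{L_\Omega}$. Its flatness $F_\Omega$ then obeys

$$\left|\ln\frac{F_\Omega}{F}\right|\le8\gamma,\qquad \gamma=N\,\frac{k_c}{\Omega}\,\mathrm{artanh}\frac{k_c}{\Omega}.\tag{9}$$

Indeed, $|\chi(y)-\chi(\Omega)|\le N\pi/2\Omega$ for $y\geq\Omega$. For $|k|<\Omega$ we therefore have

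$$(L-L_\Omega)(ik)=-\frac{2k^2}{\pi}\int_\Omega^\infty\frac{\chi(y)-\chi(\Omega)}{y^2-k^2}\,dy=\sum_{j\ge1}e_jk^{2j},\qquad |e_j|\le\frac{N}{(2j-1)\Omega^{2j}} .$$

By Bernstein's inequality, this filter has norm at most $\sum_j|e_j|k_c^{2j}\le\gamma$ on band-limited signals, for both $p=2$ and $p=4$. Its exponential changes each norm by a factor between $e^{-\gamma}$ and $e^{\gamma}$, which proves (9). The error thus falls as $\Omega^{-2}$.

## IV. A BOUND ON THE FLATNESS

### A. The biphase test

Often one only wants to know whether a correction is needed. For this the diagonal of the bispectrum is enough. Define the biphase

$$\Theta(k)=2\varphi(k)-\varphi(2k),$$

which does not depend on the delay. By (6) it equals $-\arg[iB_m(k,k)]$ modulo $\pi$ wherever $B_m(k,k)\neq0$, and $\Theta(0)=0$. Applying (4) to the function $2L(s)-L(2s)$ gives

$$\Lambda(s)\equiv\ln\frac{H(2s)}{H(s)^2}=\frac{2s^2}{\pi}\int_0^\infty\frac{\Theta(y)\,dy}{y\,(y^2+s^2)},\qquad s>0.\tag{10}$$

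No derivative of the data appears here.

**Theorem 2.** *Let the probe be admissible, with $K\ge0$. Let $g$ be any nonzero stationary signal with a finite fourth moment and with spectrum in $[-k_c,k_c]$. Let $F$ and $F_m$ be the flatnesses of $g$ and $K*g$. For any $s>0$ put*

$$\Delta=\frac{k_c^2}{2s^2}\,e^{3s^2/k_c^2}\left(e^{\Lambda(s)}-1\right).\tag{11}$$

*If $\Delta<1$, then*

$$(1-\Delta)^4\le\frac{F_m}{F}\le(1-\Delta)^{-4}.\tag{12}$$

*If $K$ has a finite third moment and variance $\sigma^2$, one may instead take $\Delta=\sigma^2k_c^2/2$, and*

$$\sigma^2=\frac2\pi\int_0^\infty\frac{\Theta(y)}{y^3}\,dy .\tag{13}$$

*Proof.* Let $p=2$ or $4$, and write $g_m=K*g$. Since $K$ is a probability measure, $\|g_m\|_p\le\|g\|_p$.

For a lower bound, consider $\Phi(t)=\langle g(x-t)g(x)^{p-1}\rangle$. Its spectrum lies in $[-k_c,k_c]$, and Hölder's inequality gives $|\Phi|\le\Phi(0)=\|g\|_p^p$. By (8), $\arccos[\Phi(t)/\Phi(0)]$ has Lipschitz constant $k_c$. Therefore

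$$\Phi(t)\ge\Phi(0)\,c(k_ct),\qquad c(\tau)=\cos\min(|\tau|,\pi).$$

For any $x_0$ we have $\langle g_m(x+x_0)g(x)^{p-1}\rangle=\int\Phi(t-x_0)K(dt)$. Hölder's inequality now yields

$$\frac{\|g_m\|_p}{\|g\|_p}\ge1-\int\big[1-c(k_c(t-x_0))\big]K(dt).\tag{14}$$

We next show that, for $a>0$ and all real $\tau$,

$$1-c(\tau)\le\frac{e^{3a^2}}{2a^2}\left(1-e^{-a\tau}\right)^2.\tag{15}$$

For $0\le\tau\le\pi$, use three elementary bounds:

- $1-\cos\tau\le\frac12\tau^2e^{-\tau^2/12}$, which follows from $\sin z\le ze^{-z^2/6}$;
- $(1-e^{-a\tau})^2\ge a^2\tau^2e^{-a\tau}$, which follows from $\sinh z\ge z$;
- $a\tau-\tau^2/12\le3a^2$.

For $\tau>\pi$ the left side of (15) is constant and the right side increases. Replacing a positive $\tau$ by $-\tau$ only enlarges the right side. This proves (15).

Take $a=s/k_c$, and choose $x_0$ so that $e^{-sx_0}=H(s)$. Then

$$\int\left(1-e^{-s(t-x_0)}\right)^2K(dt)=\frac{H(2s)}{H(s)^2}-1=e^{\Lambda(s)}-1 .$$

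So the ratio in (14) lies between $1-\Delta$ and $1$ for both values of $p$, which gives (12).

If the third moment is finite, then $\Lambda(s)/s^2\to\sigma^2$ as $s\to0$, and $\Theta(y)=O(y^3)$ at small $y$. Letting $s\to0$ in (10) and (11) gives the last claim. ∎

### B. Comparison with the dissipation test

The bound (12) cannot be improved at first order in $\sigma^2k_c^2$. Let $g$ be the sum of a Gaussian signal concentrated near $k=0$ and an independent, sparse Poisson train of wave packets concentrated near $k_c$. Let the packets carry a vanishing share of the variance, but be rare enough to dominate the fourth moment. Then

$$F_m/F\to|H(ik_c)|^4=1-2\sigma^2k_c^2+o(\sigma^2k_c^2).$$

Exchanging the two wavenumbers gives the reciprocal.

These are test signals, not Navier–Stokes solutions. Still, in the first one the measured variance tends to the true one, while the flatness is wrong by the full factor $|H(ik_c)|^4$, however small that is. A correct dissipation rate therefore does not by itself control the flatness. The biphase does.

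How large a biphase would a harmful probe leave? A single lag $H=1/(1+s\sigma)$ has $\Theta(k)=2\arctan k\sigma-\arctan2k\sigma$. By (12), lowering the flatness by 20% requires $\Theta(k_c)>0.05$ rad, and halving it requires $\Theta(k_c)>0.18$ rad. A diffusive layer $e^{-\sqrt{s\ell}}$ is more conspicuous, since it gives $\Theta(k)=(2-\sqrt2)\ln|1/H(ik)|$.

### C. Relaxing probes

For probes which relax without ringing, a finite band of $\Theta$ suffices. Suppose

$$L(s)=bs+\int_0^\infty\frac{s\,\rho(t)\,dt}{t(t+s)},\qquad b\ge0,\quad 0\le\rho\le N.$$

A single lag has $\rho=1$ for $t>1/\sigma$ and $\rho=0$ below, and the functions $\rho$ add for stages in series. Since $L$ is a Bernstein function, $K\ge0$ [18]. Taking imaginary parts gives

$$\Theta(y)=\int_0^\infty\frac{6y^3\rho(t)\,dt}{(t^2+y^2)(t^2+4y^2)} .$$

Hence $0\le\Theta\le N\pi/2$, and $\Theta(y)/y^3$ is nonincreasing. For $y\ge\Omega$, it follows that $\Theta(y)/y^3$ is at most the smaller of $\Theta(\Omega)/\Omega^3$ and $N\pi/2y^3$. Integrating this minimum in (10) gives

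$$\Lambda(s)\le\frac{2s^2}{\pi}\int_0^\Omega\frac{\Theta(y)\,dy}{y(y^2+s^2)}+\frac3\pi\left(\frac{N\pi}{2}\right)^{1/3}\Theta(\Omega)^{2/3}\,\frac{s^2}{\Omega^2}.\tag{16}$$

A small biphase below $\Omega$ thus guarantees a small error in the flatness. The powers in the last term are attained by $N$ equal short lags, for which $\sigma^2\Omega^2\simeq N^{1/3}[\Theta(\Omega)/2]^{2/3}$.

For a conducting layer of finite thickness, $\rho$ is unbounded but $\ell=\int\rho\,t^{-2}dt$ is finite. The inequality $(t^2+y^2)(t^2+4y^2)\ge9t^2y^2$ then gives $\Theta(y)\le2\ell y/3$. The last term of (16) is replaced by $(4s^2/\pi)[2\ell\,\Theta(\Omega)/3\Omega^3]^{1/2}$.

The same inequality shows that wavenumbers below $k_0$ contribute at most $4\ell k_0/3\pi$ to $\Lambda$. The large scales, where isotropy is doubtful, are therefore not needed.

## V. THE THERMAL BOUNDARY LAYER

We now check the hypotheses on the probe in a model which can be solved exactly. Take a cylinder of diameter $d$, held at fixed temperature in potential flow, with a thin thermal layer. The oncoming speed $U(t)$ is arbitrary, but bounded above and away from zero. Error-function solutions for such layers are classical [19].

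Let $\xi$ be the arc length from the front stagnation point and $y$ the distance from the wall. With $v(\xi)=2\sin(2\xi/d)$ and thermal diffusivity $\kappa$, the scaled temperature obeys

$$\theta_t+Uv\,\theta_\xi-Uv'y\,\theta_y=\kappa\,\theta_{yy},\qquad\theta(y=0)=1,\quad\theta(y=\infty)=0 .$$

Substituting $\theta=\mathrm{erfc}(vy/\sqrt{4\kappa Z})$ reduces this to $Z_t+UvZ_\xi=v^2$. In terms of $x=\int U\,dt$, it becomes

$$Z_x+vZ_\xi=v^2/U,\qquad Z(\xi=0)=0 .$$

Put $w=\sin^2(\xi/d)$, so that $v\,d\xi=2d\,dw$ and $v^2=16w(1-w)$. Integration along characteristics gives

$$Z=2d\int_0^w\frac{dw'}{U(x-X)},\qquad X=\frac d8\ln\frac{w(1-w')}{w'(1-w)} .$$

The heat loss is proportional to $\int v\,Z^{-1/2}d\xi$, which varies as $\sqrt U$ in steady flow. The statically calibrated reading $V$ is therefore

$$\sqrt{V(x)}=\int_0^1\frac{dw}{2\sqrt w}\left[\frac1w\int_0^w\frac{dw'}{U(x-X)}\right]^{-1/2}.\tag{17}$$

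Let $K$ be the distribution of $X$ when $w$ has density $1/(2\sqrt w)$ and $w'$ is uniform on $(0,w)$. Jensen's inequality, applied in both directions, gives

$$\frac1{K*(1/U)}\le V\le K*U .$$

Write $\bar U=K*U$ at the given $x$, and use $1/U=1/\bar U-(U-\bar U)/\bar U^2+(U-\bar U)^2/(\bar U^2U)$. The two bounds then differ by at most the $K$-average of $(U-\bar U)^2/U$. The probe is thus linear up to terms quadratic in velocity differences across the wire, however large the overall fluctuations may be.

To find $K$, put $z=1-e^{-8t/d}$. At fixed $w$, the probability that $X>t$ is $(1-z)/(1-wz)$. The mean of $w^j$ is $1/(2j+1)$, so

$$K(X>t)=(1-z)\sum_{j\ge0}\frac{z^j}{2j+1}=(1-z)\,\frac{\mathrm{artanh}\sqrt z}{\sqrt z}.\tag{18}$$

The density is

$$f(t)=\frac8d\,(1-z)\sum_{j\ge1}\frac{2j}{4j^2-1}\,z^{j-1}.$$

The coefficients decrease with $j$, so $f$ is strictly decreasing. It also decays exponentially. Hence $sH(s)=\int|f'(t)|(1-e^{-st})\,dt$ has a positive real part for $\mathrm{Re}\,s\ge0$, $s\ne0$, and tends to $f(0)$ at infinity. The probe is therefore admissible.

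With $h=\sqrt z$, Eq. (18) gives the moments

$$\langle X\rangle=\frac d4\int_0^1\mathrm{artanh}\,h\;dh=\frac{\ln2}{4}\,d,$$

$$\langle X^2\rangle=\frac{d^2}{32}\int_0^1\left[\ln^2(1-h)-\ln^2(1+h)\right]dh=\frac{2\ln2-\ln^22}{16}\,d^2 .$$

Thus

$$\sigma^2=\tfrac18\ln2\,(1-\ln2)\,d^2,\qquad\sigma\approx0.163\,d .\tag{19}$$

The mean lag of $0.17d$ is close to Lighthill's value of about $0.2d$ for a viscous layer [20].

Reference [2] places $\eta$ near $1.2d$ at the transition and measures the flatness on a scale of about $5\eta$. (Its Eq. (2) gives a larger $\eta$, which would only reduce the errors below.) We take $k_c=\pi/5\eta$ and $\eta\propto Re_\lambda^{-3/2}$. Then $\Delta\approx0.00364\,(Re_\lambda/700)^3$, and Theorem 2 gives Table 1.

**Table 1.** Possible effect of the linear response (18) on the flatness, for any statistics of the turbulence.

| $Re_\lambda$ | $\Delta$ | range of $F_m/F$ |
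|---|---|---|
| 700 | 0.0036 | 0.985 – 1.015 |
| 1300 | 0.023 | 0.90 – 1.10 |
| 2000 | 0.085 | 0.70 – 1.43 |

Up to $Re_\lambda=1300$ the worst case lies inside the 15% uncertainty quoted for the experiment. Within this model, the order-of-magnitude conclusion of Ref. [2] on thermal lag becomes an inequality. The model omits the viscous layer and the wake, however, and is only indicative at a probe Reynolds number of 40. Theorem 1 does not depend on it.

## VI. CONCLUSIONS

In isotropic turbulence, one record determines the response of an admissible probe and the flatness which a perfect probe would have measured. The physical origin of the response need not be known, so the result also covers linear, minimum-phase effects that have not been identified. For a positive kernel, one integral of the biphase bounds the error in the flatness from both sides.

We have not decided whether the helium transition is intrinsic, since that requires the records. The theorems also have limits. They assume isotropy, frozen turbulence and a linear response, and we have not bounded departures from the first two, or the sampling error. They do not cover shedding which is coupled to the turbulence within the measured band. Averaging over the sensor must be known separately.

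The test itself needs no new experiment. One computes the phase of $B_m(k,k)$ from records on both sides of $Re_\lambda\approx700$. If the flatness still levels off after the correction of Sec. III, then, under our hypotheses, the transition belongs to the flow. If the corrected flatness keeps growing, the transition was made by the probe.

---

[1] P. Tabeling *et al.*, Phys. Rev. E **53**, 1613 (1996).

[2] V. Emsellem, L. P. Kadanoff, D. Lohse, P. Tabeling, and Z. J. Wang, Phys. Rev. E **55**, 2672 (1997).

[3] S. Grossmann and D. Lohse, Phys. Lett. A **173**, 58 (1993).

[4] H. Willaime, J. Maurer, F. Moisy, and P. Tabeling, Eur. Phys. J. B **18**, 363 (2000); P. Tabeling and H. Willaime, Phys. Rev. E **65**, 066301 (2002).

[5] A. Gylfason, S. Ayyalasomayajula, and Z. Warhaft, J. Fluid Mech. **501**, 213 (2004).

[6] T. Ishihara, Y. Kaneda, M. Yokokawa, K. Itakura, and A. Uno, J. Fluid Mech. **592**, 335 (2007).

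[7] P. Freymuth, J. Phys. E **10**, 705 (1977).

[8] N. Hutchins, J. P. Monty, M. Hultmark, and A. J. Smits, Exp. Fluids **56**, 18 (2015).

[9] P. Burattini, P. Lavoie, and R. A. Antonia, Exp. Fluids **45**, 523 (2008).

[10] D. Gupta, E. T. Liu, and G. P. Bewley, arXiv:2603.21215 (2026).

[11] T. T. Yeh and C. W. Van Atta, J. Fluid Mech. **58**, 233 (1973); K. S. Lii, M. Rosenblatt, and C. W. Van Atta, J. Fluid Mech. **77**, 45 (1976); C. W. Van Atta, Phys. Fluids **22**, 1440 (1979).

[12] Y. Pomeau, J. Physique **43**, 859 (1982); C. Josserand, M. Le Berre, T. Lehner, and Y. Pomeau, arXiv:1610.00455 (2016).

[13] H. W. Bode, *Network Analysis and Feedback Amplifier Design* (Van Nostrand, 1945).

[14] G. Weiss, J. Appl. Probab. **12**, 831 (1975).

[15] K. S. Lii and M. Rosenblatt, Ann. Statist. **10**, 1195 (1982).

[16] A. S. Monin and A. M. Yaglom, *Statistical Fluid Mechanics*, Vol. 2 (MIT Press, 1975).

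[17] R. P. Boas, *Entire Functions* (Academic Press, 1954), Chap. 11.

[18] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions* (de Gruyter, 2012).

[19] B. T. Chao, J. Heat Transfer **91**, 273 (1969); M. Soliman and P. L. Chambré, Int. J. Heat Mass Transfer **12**, 1221 (1969).

[20] M. J. Lighthill, Proc. R. Soc. London A **224**, 1 (1954).
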